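\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Longitudinally maximizing orbits]
{Longitudinally maximizing orbits \\ and rigidity of higher dimensional \\ convex billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
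We prove Bialy's conjecture that round spheres are the only convex
billiard tables in $\R^d$, $d\geq3$, all of whose orbits are
maximizing with respect to longitudinal perturbations. The boundary
is only assumed to be $C^2$ with positive curvature. The conjecture
follows from a stronger result: the orbits sufficiently close to the
boundary have this property if and only if the table is an ellipsoid.
We also show that the companion conjecture on nowhere vanishing
longitudinal Jacobi fields fails for ellipsoids of revolution, and
that among smooth tables only ellipsoids carry such fields along
almost every orbit.
\end{abstract}

\maketitle

\section{Introduction and Background}

This paper deals with a problem which goes back to a question of
J.~Moser: can the round sphere be recognized from the variational
properties of its billiard orbits? In the plane the answer is given
by a theorem of Bialy \cite{bialy1} (see also \cite{wojtkowski}): if
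all orbits are locally maximizing for the length functional, then
the table is a disc. In \cite{bialy2} Bialy showed that nothing of
this kind can hold literally in dimension $d\geq3$. For every table,
the ball included, orbits with conjugate points issue from every
boundary point, and no orbit close to the boundary is maximizing. The
obstruction comes from the perturbations which are transversal to the
planes of reflection. He conjectured that rigidity is restored if one
allows only the longitudinal perturbations, which lie in these
planes. We prove this conjecture.

Throughout, $\Sigma\subset\R^d$, $d\geq3$, is a closed convex
hypersurface of class $C^2$ with positive definite second fundamental
form, exactly as in \cite{bialy2}. We put $m=d-1$ and
$L(x,y)=\abs{x-y}$. A segment $x_0,\ldots,x_{N+1}$ of a billiard
orbit is a critical point of
$$\Phi(x_1,\ldots,x_N)=\sum_{n=0}^{N}L(x_n,x_{n+1})$$
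with $x_0,x_{N+1}$ fixed. We denote by $v_n\in T_{x_n}\Sigma$ the
tangential part of the unit velocity at $x_n$, and by
$\varphi_n\in(0,\pi/2]$ the angle of reflection, so that
$\abs{v_n}=\cos\varphi_n$.

\begin{definition}
\begin{enumerate}[(a)]
\item An orbit or a segment is \emph{regular} if $v_n\neq0$ at each
of its reflections.
\item A field $\xi_n\in T_{x_n}\Sigma$ is \emph{longitudinal} if
$\xi_n$ is a multiple of $v_n$ whenever $v_n\neq0$. It is a
\emph{Jacobi field} if it comes from a variation through billiard
orbits.
\item A segment is \emph{longitudinally maximizing} if the
restriction of $\delta^2\Phi$ to longitudinal fields is negative
semi-definite. An orbit is longitudinally maximizing if all its
segments are.
\item The ends of a segment are \emph{longitudinally conjugate} if
this restriction is degenerate.
\end{enumerate}
\end{definition}

Almost every orbit is regular, and the rigidity statements below use
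regular segments only. So they do not depend on the convention made
in (b) for orthogonal reflections. Notice also that (c) is only the
second order necessary condition for a local maximum.

\begin{theorem}\label{sphere}
All billiard orbits in $\Sigma$ are longitudinally maximizing if and
only if $\Sigma$ is a round sphere. For any other $\Sigma$, the
orbits which are not longitudinally maximizing cover a non-empty open
subset of the phase space, and for every sufficiently large $N$ there
is a regular segment with $N$ reflections whose ends are
longitudinally conjugate.
\end{theorem}

We deduce this from a result which needs only an arbitrarily small
neighborhood of the boundary of the phase space.

\begin{theorem}\label{ellipsoid}
The hypersurface $\Sigma$ is an ellipsoid if and only if it has the
following property:
\begin{enumerate}
\item[$(\mathrm M)$] there is $\varphi_*>0$ such that every segment
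whose angles of reflection are all less than $\varphi_*$ is
longitudinally maximizing.
\end{enumerate}
\end{theorem}

A second conjecture of \cite{bialy2} says that only for spheres does
every orbit carry a non-vanishing longitudinal Jacobi field. Taken
literally this is false, and the correct answer again involves
ellipsoids.

\begin{theorem}\label{jacobi}
\begin{enumerate}[(a)]
\item In an ellipsoid, $\xi_n=v_n/\sin^2\varphi_n$ is a Jacobi field
along every orbit. In an ellipsoid of revolution every orbit, regular
or not, has a nowhere vanishing longitudinal Jacobi field.
\item If $\Sigma$ is $C^\infty$ and almost every orbit has a non-zero
longitudinal Jacobi field, then $\Sigma$ is an ellipsoid.
\end{enumerate}
\end{theorem}

Part (b) is the only place where we assume more than $C^2$, and we do
not know whether this is necessary. If ``non-vanishing'' is
understood to exclude changes of sign as well, then the second
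conjecture is true in the $C^2$ class; see Remark \ref{sign}.

Let us compare these results with earlier work. Orbits which are
maximizing with respect to all perturbations were characterized by
Bialy and Tsodikovich \cite{bt}. Spheres are known to be determined
by planarity of all orbits \cite{sine} and by the Gutkin property
\cite{bialy3}. Ellipsoids are determined by the existence of a convex
caustic \cite{berger,gruber} or of an integral of Joachimsthal type
\cite{at}. Property $(\mathrm M)$ is an inequality, and presupposes
no invariant hypersurface or integral. In the plane, Bialy and
Mironov \cite{bm} characterized ellipses among centrally symmetric
tables by maximality of the orbits between the boundary and an
invariant curve of $4$-periodic points, and the recent preprints
\cite{openai} treat smooth tables with a foliation by invariant
curves near the boundary. Our proof is independent of these results
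and says nothing when $d=2$. We know of no earlier solution of either
conjecture of \cite{bialy2}.

As in the Hopf type arguments of \cite{bialy1,bm}, we integrate over
the phase space with a suitable weight. We test the second variation
on the field of Theorem \ref{jacobi}(a), cut off by a function of an
analogue of Lazutkin's parameter. One choice of the cut-off forces
$\Sigma$ to have square integrable third derivatives. For another
choice the integral grows logarithmically, with a coefficient which
is positive unless the cubic form of $\Sigma$ is that of a quadric.

Sections \ref{sec:chord} and \ref{sec:second} contain the formulas
for the chord length and the second variation. The integral
inequality is derived in Section \ref{sec:ineq} and applied in
Section \ref{sec:rigid}. Examples and conjugate points are treated in
Section \ref{sec:examples}, and Jacobi fields in Section
\ref{sec:jacobi}.

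\section{Derivatives of the chord length}\label{sec:chord}

Let $\nu=\nu_x$ be the inward unit normal, $S$ the shape operator,
$B(\xi,\eta)=\ip{S\xi}{\eta}$ and $H=\tr S$. The phase space $\Omega$
consists of the pairs $p=(x,z)$, where $x\in\Sigma$ and
$$z=v+s\nu,\qquad \abs z=1,\quad v\in T_x\Sigma,\quad s=\sin\varphi>0 .$$
The chord in the direction $z$ ends at $y=x+Lz$. The billiard map is
$T=r\circ\iota$, where
$$\iota(x,z)=(y,-z),\qquad r(x,v+s\nu)=(x,-v+s\nu).$$
For any quantity $f$ on $\Omega$ we write $f^*=f\circ\iota$. This is
the same quantity computed at the other end of the chord; the star
never denotes an adjoint. For $v\neq0$ put
$$u=v/\abs v,\qquad k=B(u,u),\qquad \tau=Su-ku ,$$
so that $(x,u)$ belongs to the unit tangent bundle $U\Sigma$. Both
$r$ and $\iota$ preserve the finite measure
\begin{equation}\label{measure}
d\mu=s\,dx\,dz=\frac{ss^*}{L^m}\,dx\,dy=s(1-s^2)^{\frac{m-2}2}\,ds\,du\,dx .
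\end{equation}

Below, $\nabla$ and $\diver$ act in the variable $z$ on the unit
hemisphere, with $x$ fixed. The operator $\cH f=\nabla^2f+fI$ on
$z^\perp$ is the Hessian of the $1$-homogeneous extension of $f$. Set
$$\alpha=\nabla\log s=\frac{\nu}{s}-z,\qquad \abs\alpha=\cot\varphi .$$
For $e\in z^\perp$, the vector $\xi=e-\ip\alpha e z$ is the projection
of $e$ to $T_x\Sigma$ along $z$. In particular $e=\alpha$ gives
$\xi=-v/s^2$. Define a symmetric operator $K$ on $z^\perp$ by
$\ip{Ke}{e}=B(\xi,\xi)/s$. The operator $K^*$ acts on the same space,
and we put
$$A=K^*-K,\qquad \kappa=\tr K,\qquad \delta=\tr A=\kappa^*-\kappa .$$
Finally, let
$$\sigma=\frac1L-\frac{B(v,v)}{2s},\qquad Y=\sigma\alpha-\nabla\sigma,\qquad
V=\ip\alpha Y,\qquad b=\frac{\ip\alpha{\alpha^*}}L .$$
For fixed $x$, the function $\sigma$ is $C^2$ and $K$ is smooth.

\begin{proposition}\label{deriv}
The following formulas hold.
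\begin{enumerate}[(a)]
\item $\cH\big(B(v,v)/2s\big)=K$ and $\cH(1/L)=K^*$. Hence
$\cH\sigma=A$.
\item $\ip Y\eta=\ip{\alpha+\alpha^*}\eta/L+B(v,\eta)/s$ for all
$\eta\in T_x\Sigma$.
\item $V=\ip\alpha{\alpha+\alpha^*}/L-B(v,v)/s^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ and $\rho_0$ be the $1$-homogeneous extensions of $1/L$
and $B(v,v)/2s$. Take $e$ and $\xi$ as above. Since
$z+te=(1+t\ip\alpha e)z+t\xi$,
$$\rho_0(z+te)=(1+t\ip\alpha e)\rho_0(z)+\frac{tB(v,\xi)}s
+\frac{t^2B(\xi,\xi)}{2s(1+t\ip\alpha e)} .$$
This gives $\cH\rho_0=K$. Next, let $\lambda(t)=\rho(z+te)$. The
equation $\lambda(t)(y(t)-x)=z+te$ defines a curve $y(t)$ on
$\Sigma$, and at $t=0$
$$\lambda'Lz+y'/L=e,\qquad \lambda''Lz+2\lambda'y'+y''/L=0 .$$
Take scalar products with $\nu_y$, using $\ip z{\nu_y}=-s^*$. The
first equation gives $\lambda'=-\ip{\alpha^*}e/L$, and so
$y'=L(e+\ip{\alpha^*}ez)$. The second gives
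$\lambda''=B_y(y',y')/(L^2s^*)=\ip{K^*e}e$. This proves (a).
Substituting the two first derivatives into $\ip Ye=\ip Y\xi$ we get
(b), and (c) is the case $\eta=-v/s^2$.
\end{proof}

For $v\ne0$ let $a=\alpha/\abs\alpha$. A vector is called
\emph{transversal} if it is orthogonal to $v$ and $\nu$, or
equivalently to $z$ and $a$. The subscript $\perp$ denotes the
transversal component of a vector, or the transversal block of an
operator. With
$$q=(H-k)/s,\qquad \omega=\abs v\tau/s^3,$$
the definition of $K$ gives
\begin{equation}\label{blocks}
\begin{gathered}
K\alpha=\frac k{s^3}\,\alpha-\omega,\qquad K_\perp=\frac{S_\perp}s,\\
\kappa=\frac k{s^3}+q,\qquad \nabla\kappa=(2q-3\kappa)\alpha+2\omega .
\end{gathered}
\end{equation}
In particular $\kappa\circ r=\kappa$, and $\kappa$ is comparable to
$s^{-3}$. For a symmetric operator $X$ put
$$\cN(X)=(\tr X)I-X,\qquad E(X)=\ip{\cN(X)}X=(\tr X)^2-\tr X^2 .$$
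From (\ref{blocks}) we get $\cN(K)\alpha=q\alpha+\omega$ and
$\cN(K)\omega=\kappa\omega-K_\perp\omega+\abs\tau^2s^{-4}\alpha$.
Therefore
\begin{equation}\label{newton}
\cN(K)\nabla\kappa=\Big(2q^2-3\kappa q+\frac{2\abs\tau^2}{s^4}\Big)\alpha
-\kappa\omega+2(qI-K_\perp)\omega .
\end{equation}

In pointwise estimates the symbols $O$ and $o$ refer to $s\to0$ and
are uniform on $U\Sigma$.

\begin{lemma}\label{short}
We have $L=(2+o(1))s/k$ and $s^*=(1+o(1))s$. Moreover,
\begin{gather*}
\kappa^*=(1+o(1))\kappa,\qquad b=(\tfrac12+o(1))\kappa,\qquad V=o(\kappa),\\
Y=O(s^{-2}),\qquad Y_\perp=o(s^{-1}),\\
\ip{Aa}a=\delta+O(s^{-1}),\qquad E(K^*)-E(K)=o(s^{-4}).
\end{gather*}
\end{lemma}

\begin{proof}
By strict convexity $L\to0$ uniformly, so $y\to x$ and $u^*\to-u$.
Taylor's formula at the two ends shows that $Ls$ and $Ls^*$ both
equal $L^2(k/2+o(1))$. Together with Proposition \ref{deriv} this
gives the estimates for $L,s^*,\kappa^*,b,V$ and $Y$. For a
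transversal unit vector $\eta$,
$$\ip{\alpha^*}\eta=\frac{\ip{\nu_y-\nu_x}\eta}{s^*}
=-\frac L{s}\big(B(u,\eta)+o(1)\big).$$
So $Y_\perp=o(s^{-1})$ by Proposition \ref{deriv}(b). Also
$\ip{\alpha^*}\eta=O(1)$, whence $\ip{K^*\eta}\eta=O(s^{-1})$ and
$\tr A_\perp=O(s^{-1})$. Finally, by (\ref{blocks}),
$$E(K)=2\big(k(H-k)-\abs\tau^2\big)s^{-4}+O(s^{-2}),$$
and the coefficient of $s^{-4}$ is continuous on $U\Sigma$ and even
in $u$.
\end{proof}

\section{Second variation formulas}\label{sec:second}

Let $p_n=(x_n,z_n)$ be an orbit of $T$. We write $f_n=f(p_n)$, and
denote by $P_n$ the orthogonal projection to $z_n^\perp$. The second
variation formula (see \cite[Sections 2, 3]{bialy2}) can be written,
for finitely supported fields, as
\begin{equation}\label{full}
\delta^2\Phi(\xi)=\sum_n\frac{\abs{P_n(\xi_{n+1}-\xi_n)}^2}{L_n}
-2\sum_ns_nB(\xi_n,\xi_n).
\end{equation}
Jacobi fields are the solutions of the Euler--Lagrange equation of
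this form:
\begin{equation}\label{EL}
\ip{\zeta_n-\zeta_{n-1}}\eta+2s_nB(\xi_n,\eta)=0\quad\text{for all }\eta\in T_{x_n}\Sigma,
\end{equation}
where $\zeta_n=P_n(\xi_{n+1}-\xi_n)/L_n$.

\begin{proposition}\label{second}
Let $\xi_n=c_nv_n/s_n^2$. Put $c'_n=c_{n+1}-c_n$ and $W=V+V\circ r$.
If $c_n$ is finitely supported, then
\begin{equation}\label{long}
\delta^2\Phi(\xi)=\sum_nW_nc_n^2-\sum_nb_n(c'_n)^2 .
\end{equation}
For arbitrary $c_n$, the field $\xi$ is a Jacobi field if and only if
\begin{equation}\label{jac}
c_n\ip{Y(p_n)-Y(rp_n)}\eta+c'_n\frac{\ip{\alpha^*(p_n)}\eta}{L_n}
+c'_{n-1}\frac{\ip{\alpha^*(rp_n)}\eta}{L_{n-1}}=0
\end{equation}
for all $n$ and all $\eta\in T_{x_n}\Sigma$. In this case
\begin{equation}\label{scalar}
W_nc_n+b_nc'_n-b_{n-1}c'_{n-1}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $P_n\xi_n=-c_n\alpha_n$ and
$P_n\xi_{n+1}=c_{n+1}\alpha_n^*$. Assign to the $n$-th chord its term
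in the first sum of (\ref{full}) and half of the curvature term at
each of its ends. By Proposition \ref{deriv}(c) the result is
$$c_n^2V_n+c_{n+1}^2V_n^*-b_n(c'_n)^2 .$$
Since $\iota p_{n-1}=rp_n$, summation gives (\ref{long}). Further,
\begin{align*}
L_n\zeta_n&=c_n(\alpha+\alpha^*)(p_n)+c'_n\alpha^*(p_n),\\
L_{n-1}\zeta_{n-1}&=c_n(\alpha+\alpha^*)(rp_n)-c'_{n-1}\alpha^*(rp_n).
\end{align*}
So Proposition \ref{deriv}(b) turns (\ref{EL}) into (\ref{jac}). The
choice $\eta=-v_n/s_n^2$ gives (\ref{scalar}).
\end{proof}

\begin{lemma}\label{average}
Assume $(\mathrm M)$. Let $c$ be a continuous function on $\Omega$
which vanishes for $\varphi\geq\varphi_*$ and satisfies $c\circ r=c$
and $c^2=O(s^3)$. Then
$$\int_\Omega\big(2c^2V-b(c^*-c)^2\big)\,d\mu\leq0 .$$
\end{lemma}

\begin{proof}
Put $c_n=c(T^np)$ for $1\leq n\leq N$, and $c_n=0$ otherwise. The
form (\ref{long}) splits into a sum over the maximal strings of
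non-zero $c_n$, so it is non-positive by $(\mathrm M)$. All its terms
are bounded functions of $p$. Integrating, and using $c\circ T=c^*$,
we obtain
$$N\int2c^2V\,d\mu-(N-1)\int b(c^*-c)^2d\mu-\int b\,(c^2+c^{*2})\,d\mu\leq0 .$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{An integral inequality}\label{sec:ineq}

Fix a large number $t_0$ and an exponent $\gamma\in\{2/3,1\}$. For
$\Lambda>2t_0$ let $\chi\geq0$ be the continuous function which
vanishes on $(0,t_0]$, is affine on $[t_0,2t_0]$, and satisfies
$$\chi(t)^2=t^\gamma\quad(2t_0\leq t\leq\Lambda),\qquad
\chi(t)^2=\Lambda^{\gamma+1}/t\quad(t\geq\Lambda).$$
Thus $\abs{t\chi'}\leq\chi/2$ for almost all $t\geq2t_0$. Put
$$\Gamma(t)=-\frac13\int_t^\infty\frac{\chi(\lambda)^2}{\lambda}\,d\lambda,\qquad
F(t)=-\frac23\int_t^\infty\frac{\chi(\lambda)^2}{\lambda^2}\,d\lambda .$$
We regard $\chi,\Gamma,F,\Gamma',F'$ as functions on $\Omega$ by
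evaluating them at $\kappa$, and define
$$J(\Lambda)=\int_\Omega F\,E(A)\,d\mu .$$

\begin{lemma}\label{identities}
For every $\Sigma$,
\begin{align}
-2\int\Gamma'\ip{\nabla\kappa}Yd\mu&=\int(\Gamma^*-\Gamma)\,\delta\,d\mu,\label{id1}\\
-2\int F'\ip{\cN(K)\nabla\kappa}Yd\mu&=J+\frac12\int(F^*-F)\big(E(K^*)-E(K)\big)d\mu,\label{id2}\\
\int F'\ip{\cN(A)\nabla\kappa}Yd\mu&=J.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
We have $sY=\sigma\nabla s-s\nabla\sigma$ and $\nabla^2s=-sI$. So the
symmetric part of $\nabla(sY)$ is $-s\cH\sigma=-sA$. Let $M=O(s^3)$
be a $C^1$ field of symmetric operators on the hemisphere. Integrate
by parts on the cap $\{s\geq\eps\}$. The boundary term is
$O(\eps^2)$ by Lemma \ref{short}, and hence
\begin{equation}\label{parts}
\int\ip MA\,s\,dz=\int\ip{\diver M}Y\,s\,dz .
\end{equation}
For fixed $\Lambda$ we have $\Gamma=O(s^3)$ and $F=O(s^6)$, and all
the integrands in the lemma are bounded.

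We use the classical fact that $\diver\cN(\cH f)=0$ for a smooth
function $f$ on the sphere. It holds because $\cH f$ is a Codazzi
tensor (compare \cite{reilly}). Thus
$$\diver(\Gamma I)=\Gamma'\nabla\kappa,\qquad
\diver(F\cN(K))=F'\cN(K)\nabla\kappa .$$
Apply (\ref{parts}) to these two fields and integrate over $x$. Since
$A^*=-A$, we have $-2\int\ip MAd\mu=\int\ip{M^*-M}Ad\mu$. For
$M=\Gamma I$ this is (\ref{id1}). For $M=F\cN(K)$, the symmetry of
the bilinear form $\ip{\cN(\cdot)}{\cdot}$ gives
$$\ip{M^*-M}A=\tfrac12(F^*+F)E(A)+\tfrac12(F^*-F)\big(E(K^*)-E(K)\big),$$
and (\ref{id2}) follows. Formula (\ref{id3}) is (\ref{parts}) for
$M=F\cN(\cH\sigma)$. Although $\sigma$ is only $C^2$, the identity on
a cap, with its boundary term, contains no third derivatives. It
therefore follows by approximating $\sigma$ in $C^2$ by smooth
functions.
\end{proof}

From now on constants, including those implicit in $O$ and $o$, do
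not depend on $\Lambda$.

\begin{proposition}\label{main}
Assume $(\mathrm M)$, and let $t_0$ be large enough. There are a
constant $C$ and a bounded function $\beta(s)\geq0$, tending to $0$
as $s\to0$, such that for all $\Lambda$
\begin{equation}\label{basic}
\frac1{20}\int\frac{\chi^2\delta^2}\kappa\,d\mu+J(\Lambda)\leq C+\int\chi^2s\,\beta(s)\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
The relation $F'=2\Gamma'/\kappa$ makes the leading transversal terms
of (\ref{blocks}) and (\ref{newton}) cancel:
$$\nabla\kappa+\frac2\kappa\cN(K)\nabla\kappa
=-3\kappa(1+s^2g)\alpha+\frac4\kappa(qI-K_\perp)\omega,$$
where
$$g=\frac4{3s^2}\Big(\frac q\kappa-\frac{q^2+\abs\tau^2s^{-4}}{\kappa^2}\Big).$$
The function $g(x,u,s)$ is even in $u$ and extends continuously to
$s=0$. Hence $(s^2g)^*-s^2g=o(s^2)$. For large $t_0$ the function
$$c=\chi\sqrt{1+s^2g},$$
extended by zero where $\chi=0$, is well defined and satisfies the
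assumptions of Lemma \ref{average}. The vector
$\kappa^{-1}(qI-K_\perp)\omega$ is transversal and of size
$O(s^{-1})$. Since $\Gamma'=\chi^2/3\kappa$ and $Y_\perp=o(s^{-1})$,
$$-\ip{\Gamma'\nabla\kappa+F'\cN(K)\nabla\kappa}Y=c^2V+\chi^2o(s).$$
Adding (\ref{id1}) and (\ref{id2}) and applying Lemma \ref{average},
we get
$$J+\int\Psi\,d\mu\leq\int\chi^2o(s)\,d\mu,$$
where
$$\Psi=(\Gamma^*-\Gamma)\delta-b(c^*-c)^2+\tfrac12(F^*-F)\big(E(K^*)-E(K)\big).$$

Let $G=\chi^2\delta^2/\kappa$. We estimate the three terms of $\Psi$
for small $s$, using Lemma \ref{short}. Since $\kappa^*/\kappa\to1$
and $\abs{t\chi'}\leq\chi/2$, we have $\chi(t)=(1+o(1))\chi(\kappa)$
for $t$ between $\kappa$ and $\kappa^*$. So
$$(\Gamma^*-\Gamma)\delta=(\tfrac13+o(1))G .$$
Next, $\abs{c^*-c}\leq(\frac12+o(1))\chi\abs\delta/\kappa+\chi\,o(s^2)$
and $2b=(1+o(1))\kappa$. Therefore
$$b(c^*-c)^2\leq(\tfrac14+o(1))G+\chi^2o(s).$$
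Finally, $\abs{F^*-F}\leq C\chi^2s^6\abs\delta$. So the absolute
value of the third term is at most
$o(1)\chi^2s^2\abs\delta\leq o(1)(G+\chi^2s)$.

As $\frac13-\frac14>\frac1{20}$, there is $s_*>0$, independent of
$\Lambda$, such that $\Psi\geq G/20-\chi^2o(s)$ for $s\leq s_*$. For
$s\geq s_*$ both $\Psi$ and $G$ are bounded uniformly in $\Lambda$.
This proves (\ref{basic}).
\end{proof}

\section{Rigidity near the boundary, Proof of Theorem \ref{ellipsoid}}\label{sec:rigid}

Here we show that $(\mathrm M)$ forces $\Sigma$ to be an ellipsoid.
The converse is contained in Example \ref{ex:ell} below. Locally, in
suitable orthonormal coordinates, $\Sigma$ is the graph of a convex
$C^2$ function $h$ on an open subset of $\R^m$. A bar denotes the
projection to $\R^m$. We say that $\Sigma$ is of class $W^{3,2}$ if
these functions $h$ have weak third derivatives in $L^2_{loc}$.

\begin{proposition}\label{regularity}
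If $(\mathrm M)$ holds, then $\Sigma$ is of class $W^{3,2}$.
\end{proposition}

\begin{proof}
Take $\gamma=2/3$. Then $\chi^2\leq Cs^{-2}$, so
$\int\chi^2s\,d\mu\leq C$ by (\ref{measure}). On $[2t_0,\infty)$ the
function $\chi(t)^2t^{-2/3}$ is non-increasing, and hence
$0\leq-F\leq2\chi^2/\kappa$ where $\kappa\geq2t_0$. By Lemma
\ref{short},
$$E(A)\leq\delta^2-\ip{Aa}a^2\leq C\abs\delta/s .$$
So in this region
$$FE(A)\geq-\frac{C\chi^2\abs\delta}{\kappa s}\geq-\frac{\chi^2\delta^2}{40\kappa}-C'\chi^2s .$$
Where $\kappa\leq2t_0$, both $F$ and $A$ are bounded uniformly in
$\Lambda$. Thus (\ref{basic}) gives
$\int\chi^2\delta^2\kappa^{-1}d\mu\leq C$. Letting $\Lambda\to\infty$
we obtain $\int s\,\delta^2d\mu<\infty$.

In the coordinates $(u,\varphi)$ on the hemisphere,
$\sigma_{\varphi\varphi}+\sigma=\ip{Aa}a=\delta+O(s^{-1})$. Hence
$$\int_{U\Sigma}\int_0^{\pi/4}\varphi^2(\sigma_{\varphi\varphi}+\sigma)^2\,d\varphi\,du\,dx<\infty .$$
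By variation of constants, starting from the angle $\pi/4$,
$$\abs{\sigma(x,u,\varphi)}\leq C+\int_\varphi^{\pi/4}\sin(\psi-\varphi)
\abs{(\sigma_{\varphi\varphi}+\sigma)(x,u,\psi)}d\psi .$$
Since $\sin(\psi-\varphi)\le\psi$, the function
$\sup_{\varphi\leq\pi/4}\abs\sigma$ belongs to $L^2(U\Sigma)$.
Consequently
\begin{equation}\label{sigmaL2}
\int_{\{s\leq\eps\}}\sigma^2d\mu=O(\eps^2).
\end{equation}

Now let $x,y$ lie in a compact part of a graph chart. Put
$w=\bar y-\bar x$ and
$$R(\bar x,w)=h(\bar x+w)-h(\bar x)-Dh(\bar x)w-\tfrac12D^2h(\bar x)(w,w).$$
The tangential part of $y-x$ is $Lv=(w,Dh(\bar x)w)+O(\abs w^2)$, so
$$sL^2\sigma=\ip{y-x}\nu-\tfrac12B(Lv,Lv)
=\frac{R(\bar x,w)}{\sqrt{1+\abs{Dh(\bar x)}^2}}+O(\abs w^3).$$
The quantities $s,s^*,L,\abs w$ are comparable. Therefore
(\ref{measure}) and (\ref{sigmaL2}) give, locally in $\bar x$,
$$\iint_{1\leq\abs w\leq2}R(\bar x,\eps w)^2\,dw\,d\bar x=O(\eps^6).$$
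Choose $\psi\in C_c^\infty(\{1<\abs w<2\})$ with integral $1$, and
set $h_\eps(\bar x)=\int h(\bar x+\eps w)\psi(w)\,dw$. Third
derivatives of $\psi$ are orthogonal to quadratic polynomials, so
$$D^3h_\eps(\bar x)=-\eps^{-3}\int R(\bar x,\eps w)D^3\psi(w)\,dw .$$
This is bounded in $L^2_{loc}$, and $h_\eps\to h$. Hence
$h\in W^{3,2}_{loc}$.
\end{proof}

\begin{lemma}\label{limit}
Let $\Sigma$ be of class $W^{3,2}$. There is a square integrable
field of cubic forms $\Theta_x$ on $T_x\Sigma$ with the following
properties.
\begin{enumerate}[(a)]
\item In a graph chart, for almost every $x$, the form
$\Theta_x(\xi)$ differs from a positive multiple of
$D^3h(\bar x)(\bar\xi,\bar\xi,\bar\xi)$ by the product of
$B(\xi,\xi)$ and a linear form.
\item Put $\sigma_0(x,u)=\Theta_x(u)/3k$, and let
$\sigma^\eps(x,u,\theta)$ be the value of $\sigma$ at $s=\eps\theta$.
As $\eps\to0$, the function $\sigma^\eps-\sigma_0$ and its
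derivatives of order at most two in $(u,\theta)$ tend to zero in
$L^2(U\Sigma\times[1,2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$ write the points of $\Sigma$ as $y=x+\xi+h_x(\xi)\nu$, with
$\xi\in T_x\Sigma$. In a graph chart $\Sigma$ is the zero set of
$f(X)=h(\bar X)-X_d$. Differentiating $f(y)=0$ twice, we get
\begin{equation}\label{chart}
D^2h_x(\xi)(\eta,\eta)=\frac{D^2h(\bar y)(\hat\eta,\hat\eta)}{\abs{\partial_\nu f(y)}},
\qquad\hat\eta=\bar\eta+(Dh_x(\xi)\eta)\,\bar\nu .
\end{equation}
Here $y$, $\hat\eta$ and $\partial_\nu f(y)$ have first derivatives
in $\xi$ which are continuous in $(x,\xi)$. Since
$D^2h\in W^{1,2}_{loc}$,
$$\eps^{-1}\big(D^2h(\bar x+\eps w)-D^2h(\bar x)\big)\to D^3h(\bar x)(w,\cdot,\cdot)
\quad\text{in }L^2_{loc}(d\bar x\,dw).$$
Replace $\xi$ by $\eps\xi$ in (\ref{chart}) and substitute
$w=(\bar y-\bar x)/\eps$. This change of variables tends to
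$w=\bar\xi$ in $C^1$, uniformly in $x$. We conclude that
$$\eps^{-1}\big(D^2h_x(\eps\xi)-B\big)(\eta,\eta)$$
converges in $L^2(dx\,d\xi)$, on bounded sets of $\xi$, to
$$\frac{D^3h(\bar x)(\bar\xi,\bar\eta,\bar\eta)+2B(\xi,\eta)D^2h(\bar x)(\bar\nu,\bar\eta)}
{\abs{\partial_\nu f(x)}}+l_x(\xi)B(\eta,\eta),$$
where $l_x$ is linear. Let $\Theta_x(\xi)$ be the value of this limit
at $\eta=\xi$. Then (a) holds.

Put $h_x^\eps(\xi)=\eps^{-2}h_x(\eps\xi)$ and
$R_x^\eps(\xi)=\eps^{-1}(h_x^\eps(\xi)-\frac12B(\xi,\xi))$. We have
just shown that $D^2R_x^\eps$ converges. By Taylor's formula
\begin{align*}
DR_x^\eps(\xi)&=\int_0^1t\,D^2R_x^{t\eps}(\xi)(\xi,\cdot)\,dt,\\
R_x^\eps(\xi)&=\int_0^1t(1-t)\,D^2R_x^{t\eps}(\xi)(\xi,\xi)\,dt .
\end{align*}
Hence $R_x^\eps\to\Theta_x/6$ in $L^2(dx\,d\xi)$ on bounded sets,
together with two derivatives in $\xi$.

For the chord with $s=\eps\theta$ write $Lv=\eps\ell u$. Then
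$$\frac{h_x^\eps(\ell u)}\ell=\frac\theta{\sqrt{1-\eps^2\theta^2}},\qquad
\sigma^\eps=\frac{1-\eps^2\theta^2}{\theta\ell^2}\,R_x^\eps(\ell u).$$
On bounded sets $h_x^\eps\to\frac12B$ in $C^2$, uniformly in $x$. By
Lemma \ref{short} and the implicit function theorem,
$\ell\to2\theta/k$ in $C^2$ as a function of $(u,\theta)$, uniformly
in $x$. Thus the maps $(u,\theta)\mapsto\ell u$ are diffeomorphisms
onto their images which, together with their inverses, are uniformly
bounded in $C^2$. Composition with them is uniformly bounded on
$W^{2,2}$. So we may first replace $R_x^\eps$ by the polynomial
$\Theta_x/6$, and then $\ell$ by $2\theta/k$. This gives (b).
\end{proof}

Let $\nabla_u$ and $\Delta_u$ be the gradient and the Laplacian on
the unit sphere of $T_x\Sigma$. For $\Sigma$ of class $W^{3,2}$ define
$$\cD=\int_{U\Sigma}\big(\abs{\nabla_u\sigma_0}^2-(m-1)\sigma_0^2\big)\,du\,dx .$$

\begin{proposition}\label{log}
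If $\Sigma$ is of class $W^{3,2}$ and $\gamma=1$, then
$$J(\Lambda)=\tfrac23\cD\log\Lambda+o(\log\Lambda)\qquad(\Lambda\to\infty).$$
\end{proposition}

\begin{proof}
By (\ref{id3}) and (\ref{measure}),
\begin{equation}\label{JZ}
J=\int\frac{2\chi^2}{3\kappa}\,Z\,(1-s^2)^{\frac{m-2}2}\,\frac{ds}s\,du\,dx,
\qquad Z=\frac{s^2}\kappa\ip{\cN(A)\nabla\kappa}Y .
\end{equation}
The metric of the hemisphere is $d\varphi^2+\cos^2\varphi\,du^2$.
Hence
\begin{gather*}
\ip{Aa}a=\sigma_{\varphi\varphi}+\sigma,\qquad
(Aa)_\perp=\partial_\varphi\frac{\nabla_u\sigma}{\cos\varphi},\\
A_\perp=\frac{\nabla_u^2\sigma}{\cos^2\varphi}+(\sigma-\sigma_\varphi\tan\varphi)I,\\
s\ip Ya=\sigma\cos\varphi-s\sigma_\varphi,\qquad
Y_\perp=-\frac{\nabla_u\sigma}{\cos\varphi}.
\end{gather*}
Put $s=\eps\theta$, so that $s\partial_s=\theta\partial_\theta$, and
let $\eps\to0$. By Lemma \ref{limit}(b), in
$L^2(U\Sigma\times[1,2])$ we have
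\begin{gather*}
s^2\ip{Aa}a\to0,\qquad s(Aa)_\perp\to0,\qquad A_\perp\to\nabla_u^2\sigma_0+\sigma_0I,\\
s\ip Ya\to\sigma_0,\qquad Y_\perp\to-\nabla_u\sigma_0 .
\end{gather*}
By (\ref{blocks}), $s\nabla\kappa/\kappa=-(3+o(1))a+s\eta$, where
$\eta$ is transversal and bounded. Moreover,
\begin{align*}
s\ip{\cN(A)a}Y&=(\tr A_\perp)\,s\ip Ya-\ip{s(Aa)_\perp}{Y_\perp},\\
s^2\ip{\cN(A)\eta}Y&=s^2\ip{(\tr A)\eta-A_\perp\eta}{Y_\perp}
-\ip{s(Aa)_\perp}\eta\,s\ip Ya .
\end{align*}
It follows that $Z\to-3\sigma_0(\Delta_u\sigma_0+(m-1)\sigma_0)$ in
$L^1(U\Sigma\times[1,2])$. The integral of this limit over $U\Sigma$
is $3\cD$.

Split (\ref{JZ}) into the shells $2^{-j}\leq s\leq2^{1-j}$. The
integrals of $\abs Z\,\frac{ds}s\,du\,dx$ over the shells are
bounded. There are $\frac13\log_2\Lambda+O(1)$ shells contained in
$\{2t_0\leq\kappa\leq\Lambda\}$. On them $\chi^2/\kappa=1$, and the
contribution of the $j$-th shell tends to $2\cD\log2$ as
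$j\to\infty$. The other shells contribute $O(1)$ in total, since
$\chi^2/\kappa=(\Lambda/\kappa)^2$ for $\kappa\geq\Lambda$.
\end{proof}

We shall need the Maschke--Pick--Berwald theorem in the following
form (see \cite{np,ns}). \emph{Let $h$ be a smooth function on a
connected open subset of $\R^m$, $m\geq2$, with non-degenerate
Hessian. If at each point the cubic form $D^3h$ is divisible by the
quadratic form $D^2h$, then the graph of $h$ lies in a quadric.}

\begin{proposition}\label{defect}
If $\Sigma$ is of class $W^{3,2}$ and $\cD\leq0$, then $\Sigma$ is an
ellipsoid.
\end{proposition}

\begin{proof}
The function $\sigma_0$ is odd in $u$, so it has zero mean on each
sphere $S^{m-1}$. The first positive eigenvalue of $-\Delta_u$ is
$m-1$, and its eigenfunctions are linear. Hence $\cD\leq0$ implies
that $\sigma_0(x,\cdot)$ is linear for almost every $x$. This means
that $\Theta_x$ is divisible by $B$. By Lemma \ref{limit}(a), the
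partial derivatives of $h$ satisfy, almost everywhere,
\begin{equation}\label{pick}
h_{ijl}=\lambda_ih_{jl}+\lambda_jh_{il}+\lambda_lh_{ij}
\end{equation}
with some functions $\lambda_i$.

It remains to see that $h$ is smooth. We use the substitution which,
after Sinjukov, linearizes the equations of geodesically equivalent
metrics. Let $(h^{ij})$ be the inverse of $(h_{ij})$. Contracting
(\ref{pick}) gives $\partial_l\log\det D^2h=(m+2)\lambda_l$. The
matrix
$$X^{ij}=(\det D^2h)^{1/(m+2)}h^{ij}$$
is continuous and belongs to $W^{1,2}_{loc}$. By (\ref{pick}),
$$\partial_lX^{ij}=-\delta^i_l(X\lambda)^j-\delta^j_l(X\lambda)^i ,$$
where $\delta^i_l$ is the Kronecker symbol. Therefore
$$\partial_w\ip{Xe}e=0\quad\text{for all constant vectors }w\perp e .$$
This is a linear system for $X$ with constant coefficients, and its
symbol is injective. Indeed, let $\zeta\neq0$, and let $X_0$ be a
symmetric matrix with $\ip\zeta w\ip{X_0e}e=0$ for all $w\perp e$.
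Then $\ip{X_0e}e=0$ for every $e$ not parallel to $\zeta$, and so
$X_0=0$ because $m\geq2$. By elliptic regularity $X$ is smooth. Hence
so is $D^2h=(\det X)^{-1/2}X^{-1}$.

By the theorem quoted above, $\Sigma$ is locally a quadric. Being
connected, closed and of positive curvature, it is an ellipsoid.
\end{proof}

\begin{proof}[Proof that $(\mathrm M)$ implies that $\Sigma$ is an ellipsoid]
By Proposition \ref{regularity}, $\Sigma$ is of class $W^{3,2}$.
Apply Proposition \ref{main} with $\gamma=1$. Since $\beta(s)\to0$,
$$J(\Lambda)\leq C+C\int_0^1\min\{1,\Lambda^2s^6\}\,\beta(s)\,\frac{ds}s=o(\log\Lambda).$$
So $\cD\leq0$ by Proposition \ref{log}, and Proposition \ref{defect}
applies.
\end{proof}

\section{Examples, Conjugate points, Proof of Theorem \ref{sphere}}\label{sec:examples}

\begin{example}\label{ex:ell}
Let $\Sigma$ be an ellipsoid. With the origin at $x$ its equation is
$Q(X,X)=2\ip X\nu$, where $Q$ is a symmetric bilinear form equal to
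$B$ on $T_x\Sigma$. Then $1/L=Q(z,z)/2s$, and
$$\sigma=Q(\nu,v)+\tfrac12sQ(\nu,\nu)=\ip lz$$
for a vector $l$ depending only on $x$. It follows that
$Y=\ip lz\nu/s-l$. So the tangential part of $Y$ does not depend on
$z$, and $c_n\equiv1$ solves (\ref{jac}). Thus $v_n/s_n^2$ is a
Jacobi field along every orbit. (Up to sign, it is generated by the
Hamiltonian flow of the logarithm of the classical Joachimsthal
integral.) Furthermore $V=\ip lv/s^2$, so $W=0$ and (\ref{long})
becomes
\begin{equation}\label{ellform}
\delta^2\Phi(\xi)=-\sum_nb_n(c_{n+1}-c_n)^2 .
\end{equation}
By Lemma \ref{short}, $b>0$ on every chord which makes a small angle
with $\Sigma$ at one of its ends. Hence $(\mathrm M)$ holds, and the
proof of Theorem \ref{ellipsoid} is complete.
\end{example}

\begin{example}\label{ex:sphere}
For a sphere $\alpha^*=\alpha$, so $b\geq0$, and all regular orbits
are longitudinally maximizing by (\ref{ellform}). The other orbits
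are the diameters. For them, if the radius is $1$, formula
(\ref{full}) gives
$\delta^2\Phi=-\frac12\sum\abs{\xi_n+\xi_{n+1}}^2\leq0$.
\end{example}

\begin{example}\label{ex:nonsphere}
Let $\Sigma$ be an ellipsoid which is not a sphere. A chord which is
normal at both ends passes through the center. So there is a chord
which is normal at $x$ but not at $y$, that is, $\alpha=0$ and
$\alpha^*\neq0$. Keep $x$ fixed and take for $v$ a small positive
multiple of this vector $\alpha^*$. Since $\alpha=-v+O(\abs v^2)$, we
get $b<0$. Thus the open set $\{b<0\}$ is not empty. By the
Poincar\'e recurrence theorem there is a regular orbit with $b_0<0$
and $b_N<0$ for some $N\geq1$. Take $c_n=1$ for $1\leq n\leq N$ and
$c_n=0$ otherwise. Then (\ref{ellform}) gives
$\delta^2\Phi=-b_0-b_N>0$, so this orbit is not longitudinally
maximizing.
\end{example}

\begin{proof}[Proof of Theorem \ref{sphere}]
Spheres were treated in Example \ref{ex:sphere}. Suppose that
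$\Sigma$ is not a sphere. Then some regular segment, say with $N_0$
reflections, is not longitudinally maximizing. This follows from
Example \ref{ex:nonsphere} if $\Sigma$ is an ellipsoid, and from
Theorem \ref{ellipsoid} if it is not. The coefficients of
(\ref{long}) are continuous, so the same holds for an open set of
initial conditions.

Fix $N\geq N_0$. Let $\Omega_N$ be the set of $p_1\in\Omega$ for which
$v_1,\ldots,v_N$ are non-zero. Its complement is a finite union of
closed $C^1$ submanifolds of codimension $m\geq2$, so $\Omega_N$ is
connected. The largest eigenvalue of the form (\ref{long}) in the
variables $c_1,\ldots,c_N$ is continuous on $\Omega_N$, and we have
seen that it is positive somewhere. As $s_1\to0$, Lemma \ref{short}
shows that the form divided by $b_1>0$ tends to
$-\sum_{n=0}^N(c_{n+1}-c_n)^2$, where $c_0=c_{N+1}=0$. This limit is
negative definite. So the largest eigenvalue vanishes at some point
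of $\Omega_N$, and there $x_0$ and $x_{N+1}$ are longitudinally
conjugate.
\end{proof}

\section{Longitudinal Jacobi fields, Proof of Theorem \ref{jacobi}}\label{sec:jacobi}

\begin{proof}[Proof of (a)]
The field $v_n/s_n^2$ was found in Example \ref{ex:ell}, and it has
no zeros on a regular orbit. In an ellipsoid of revolution, an orbit
with an orthogonal reflection lies in a $2$-plane containing the
axis. All orbits of the planar billiard in this section are orbits in
$\Sigma$. Their variations form a two-dimensional space of
longitudinal Jacobi fields, in which the fields vanishing at a given
$x_n$ form a line. Countably many lines do not cover a plane, so one
of these fields vanishes nowhere.
\end{proof}

\begin{proof}[Proof of (b)]
We first expand $\sigma$ near $s=0$. In the notation of Lemma
\ref{limit}, write $h_x(tu)=t^2f(x,u,t)$. Here $f$ is smooth,
$f(x,u,0)=k/2$ and $f(x,-u,-t)=f(x,u,t)$. For the chord with $Lv=tu$,
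$$\tan\varphi=tf,\qquad\sigma=\cos\varphi\,\frac{f-k/2}{tf}.$$
So $\sigma$ extends smoothly across $s=0$, and the extension changes
sign under $(u,s)\mapsto(-u,-s)$. Consequently
$\sigma^+=\frac12(\sigma+\sigma\circ r)$ is odd in $s$:
$$\sigma^+=\sigma_1(x,u)\,s+O(s^3),$$
and this expansion may be differentiated. From Proposition
\ref{deriv} and the formula $V=\cot^2\varphi\,(\sigma-s\partial_s\sigma)$
we obtain
\begin{equation}\label{smooth}
\begin{gathered}
\delta=O(1),\qquad Y_\perp=O(1),\qquad W=O(s),\qquad b=\frac k{2s^3}+O(s^{-2}),\\
(Y-Y\circ r)_\perp=-2s\nabla_u\sigma_1+O(s^3).
\end{gathered}
\end{equation}

We claim that $\nabla_u\sigma_1=0$. Let $c_nv_n/s_n^2$ be a non-zero
Jacobi field along a regular orbit. When $s=s_n$ is small,
(\ref{scalar}) and (\ref{smooth}), with $b_{n-1}=b(rp_n)$, give
$$c'_n-c'_{n-1}=O\big(s^4\abs{c_n}+s\abs{c'_{n-1}}\big).$$
Take a transversal unit vector $\eta$ in (\ref{jac}). By Proposition
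\ref{deriv}(b), the coefficients of $c'_n$ and $c'_{n-1}$ are
$-B(v,\eta)/s+O(1)$ and $B(v,\eta)/s+O(1)$. Hence
\begin{equation}\label{trans}
s\abs{c_n}\abs{\nabla_u\sigma_1(p_n)}\leq C\big(s^3\abs{c_n}+\abs{c'_{n-1}}\big).
\end{equation}

Let $\eps$ be small and $N=\lfloor\eps^{-3/2}\rfloor$. Suppose that
$p_0$ lies in $D_\eps=\{1\leq\eps^3\kappa\leq4\}$. Since
$\kappa\circ T-\kappa=\delta=O(1)$, the quantity $\eps^3\kappa$
changes by $O(\eps^{3/2})$ in $N$ steps, forward or backward. So for
$0\leq n\leq N$ the numbers $s_n$ are comparable to $\eps$, and the
numbers $b_n$ to $\eps^{-3}$. A non-zero Jacobi field cannot vanish
at two consecutive points, so we may assume
$\max_{0\leq n\leq N}\abs{c_n}=1$. Summing (\ref{scalar}) twice, we
get
$$b_nc'_n=b_0c'_0+O(N\eps),\qquad
c_n=c_0+b_0c'_0\sum_{j=0}^{n-1}\frac1{b_j}+O(\eps).$$
It follows that $\abs{c'_n}\leq C/N$ for $0\le n<N$. Moreover, up to
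$O(\eps)$, the $c_n$ are the values of an affine function at $N+1$
points with comparable gaps, and their largest modulus is $1$.
Therefore $\abs{c_n}\geq\eps^{1/4}$ for all but $O(\eps^{1/4}N)$
indices $1\le n\le N$. Whenever $\abs{c_n}\geq\eps^{1/4}$,
(\ref{trans}) gives $\abs{\nabla_u\sigma_1(p_n)}\leq C\eps^{1/4}$.
Thus
$$\frac1N\sum_{n=1}^N\abs{\nabla_u\sigma_1(T^np_0)}\leq C\eps^{1/4}$$
for almost every $p_0\in D_\eps$. Integrate this over $D_\eps$, whose
measure is $O(\eps^2)$. Each $T^nD_\eps$ contains
$\{2\leq\eps^3\kappa\leq3\}$, so by (\ref{measure})
$$\eps^2\int_{U\Sigma}\abs{\nabla_u\sigma_1}\,du\,dx\leq C\eps^{2+1/4}.$$
Letting $\eps\to0$ proves the claim.

Now apply (\ref{id2}) with $\gamma=1$, so that $F'=O(s^3)$ uniformly
in $\Lambda$. On each hemisphere $r$ is an isometry preserving $K$.
So on the left side of (\ref{id2}) we may replace $Y$ by
$Y^+=\sigma^+\alpha-\nabla\sigma^+$. We have
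$\ip\alpha{Y^+}=W/2=O(s)$, and $Y^+_\perp=O(s^3)$ by the claim. In
(\ref{newton}) the coefficient of $\alpha$ is $O(s^{-4})$ and the
transversal part is $O(s^{-6})$. So the integrand on the left side is
$O(1)$. The last integrand on the right side is $O(s^{-1})$, because
$F^*-F=O(s^3)$, and $s^{-1}$ is $\mu$-integrable. Hence $J(\Lambda)$
is bounded. By Proposition \ref{log} we get $\cD=0$, and by
Proposition \ref{defect} $\Sigma$ is an ellipsoid.
\end{proof}

\begin{remark}\label{sign}
In discrete Sturm theory a change of sign counts as a zero. In this
sense a longitudinal Jacobi field $c_nv_n/s_n^2$ along a regular
orbit has no zeros if $b_nc_nc_{n+1}>0$ for all $n$. For a finitely
supported sequence $t_n$, formulas (\ref{long}) and (\ref{scalar})
give
$$\delta^2\Phi\big(\{t_nc_nv_n/s_n^2\}\big)=-\sum_nb_nc_nc_{n+1}(t_{n+1}-t_n)^2 .$$
So an orbit with such a field is longitudinally maximizing. By
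Theorem \ref{sphere}, spheres are the only $C^2$ tables in which
almost every orbit has a longitudinal Jacobi field without zeros in
this stronger sense.
\end{remark}

\end{document}
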